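\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks]{hyperref}
\usepackage{indentfirst}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{result}{Theorem}
\newtheorem{corollaryresult}[result]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\op}{\operatorname}
\newcommand{\ce}[2]{\op{C}_{#1}(#2)}
\newcommand{\no}[2]{\op{N}_{#1}(#2)}
\newcommand{\ze}[1]{\op{Z}(#1)}
\newcommand{\irr}{\op{Irr}}
\newcommand{\gal}{\op{Gal}}
\newcommand{\aut}{\op{Aut}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

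\title{On the degrees of irreducible characters with values in a given field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every prime $p$, we determine all the fields $\E$ with the following property: a finite group has a normal Sylow $p$-subgroup whenever its $\E$-valued irreducible characters all have degree prime to $p$.

For $p$-solvable groups, and for all finite groups if $p=2$, there is a smallest such field. In general the answer involves an explicit arithmetic condition. In particular, every finite group without a normal Sylow $p$-subgroup has an irreducible representation of degree divisible by $p$ which can be written over the $r$-th cyclotomic field, for some prime $r \neq p$.
\end{abstract}

\section{Introduction}

By the It\^o--Michler Theorem, a prime $p$ divides no irreducible character degree of a finite group $G$ exactly when $G$ has a normal abelian Sylow $p$-subgroup. Normality alone can be recognized from fewer characters, selected by their values.

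For $p=2$, the real-valued characters suffice \cite[Theorem A]{DNT}, and so do those afforded by real representations \cite{MT}. For $p$-solvable groups, Grittini \cite[Theorem A]{Gr1} showed that the characters fixed by one Galois automorphism of order $p$ suffice. Malle, Moret\'o, Rizo and Schaeffer Fry \cite[Theorem 3]{MMRS} proved that, outside a list of composition factors, the whole It\^o--Michler Theorem holds for the characters fixed by all the automorphisms of order $p$ that fix the $p$-power roots of unity. The structure of the exceptions is studied in \cite{Gr2} and \cite{MRS}. Recently, Dolfi, Tiep and Zeng \cite{DTZ} showed that the $p$-rational constituents of $(1_P)^G$ suffice, where $P$ is a Sylow $p$-subgroup, as do the strongly real ones if $p=2$.

These results lead one to ask exactly which fields of values can be used. We say that a field $\E \subseteq \mathbb{C}$ \emph{detects} $p$ in a class of finite groups if every group in the class whose $\E$-valued irreducible characters all have $p'$-degree has a normal Sylow $p$-subgroup.

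Let $\Q_n$ be the $n$-th cyclotomic field. For a prime $r \neq p$, let $\K_{p,r}$ be the subfield of $\Q_r$ with $[\Q_r : \K_{p,r}] = \gcd(p,r-1)$, and let $\K_p$ be the field generated by all the $\K_{p,r}$. A character is \emph{afforded over} $\E$ if it is the character of a representation with matrix entries in $\E$.

\begin{result}
\label{result:solvable}
Let $G$ be a finite $p$-solvable group with a non-normal Sylow $p$-subgroup $P$. Then $(1_P)^G$ has an irreducible constituent of degree divisible by $p$ which is afforded over $\K_{p,r}$, for some prime $r \neq p$.

A field detects $p$ in $p$-solvable groups if and only if it contains $\K_p$.
\end{result}

Every Galois automorphism of order $p$ fixes $\K_{p,r}$ pointwise. So Theorem~\ref{result:solvable} contains the main theorem of \cite{Gr1}, and it gives the best possible field. Without $p$-solvability we have the following.

\begin{result}
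\label{result:prime}
Let $G$ be a finite group without a normal Sylow $p$-subgroup. Then $G$ has an irreducible character of degree divisible by $p$ which is afforded over $\Q_r$, for some prime $r \neq p$. If $p=2$, it can be chosen to be afforded over $\K_{2,r} = \Q_r \cap \R$.
\end{result}

For odd $p$, one cannot in general replace $\Q_r$ by $\K_{p,r}$ here, as $\op{PSL}_2(8)$ shows for $p=3$. Our main result describes the obstruction exactly. Put $\M_2 = \emptyset$ and, for odd $p$, let $\M_p$ consist of the following integers:
\begin{itemize}
\item $(q+1)/2$, for every prime power $q \equiv 1 \pmod{4p}$;
\item if $p=3$, also $2^f-1$, for every odd $f \geq 3$;
\item if $p=5$, also $(2^f-1)(2^f \pm 2^{(f+1)/2}+1)$, for every odd $f \geq 3$, with the sign for which this number is not divisible by $5$.
\end{itemize}
All these integers are odd, prime to $p$ and greater than $1$.

\begin{result}
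\label{result:main}
Let $p$ be a prime and let $\E$ be a subfield of $\mathbb{C}$. The following are equivalent.
\begin{itemize}
\item[a)] $\E$ detects $p$ in all finite groups.
\item[b)] $\K_p \subseteq \E$, and every $m \in \M_p$ has a prime divisor $r$ with $\Q_r \subseteq \E$.
\item[c)] Every finite group without a normal Sylow $p$-subgroup has an irreducible character of degree divisible by $p$ which is afforded over $\E \cap \Q_r$, for some prime $r \neq p$.
\end{itemize}
\end{result}

In particular, $\K_2$ is the smallest field that detects $2$ in all finite groups. We also obtain all the fields over which the full It\^o--Michler Theorem holds.

\begin{corollaryresult}
\label{result:abelian}
The following are equivalent for a subfield $\E$ of $\mathbb{C}$.
\begin{itemize}
\item[a)] Every finite group whose $\E$-valued irreducible characters all have $p'$-degree has a normal abelian Sylow $p$-subgroup.
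\item[b)] $\E$ satisfies Theorem~\ref{result:main}~b) and contains all the $p$-power roots of unity.
\end{itemize}
\end{corollaryresult}

Theorems~\ref{result:prime} and~\ref{result:main} do not assert that the character is a constituent of $(1_P)^G$. They therefore complement the results of \cite{DTZ} for groups that are not $p$-solvable, and do not contain them.

The arguments of \cite{Gr1} and \cite{MMRS} count the orbits of a $p$-group of Galois automorphisms, which is not possible for an arbitrary field. We instead find the required characters with multiplicity one in rational representations. For groups of Lie type we use an extension of the Gelfand--Graev character to the automorphism group; such extensions, and their behaviour under Galois automorphisms, appear in \cite{Br} and \cite{Ru}. The use of semisimple elements of prime order $r \not\equiv 0,1 \pmod p$ comes from \cite[Section 2]{MMRS}. The exceptional behaviour of $\op{PSL}_2(q)$ and of the Suzuki groups was observed there and in \cite{Gr1}. Our proofs depend on the Classification of finite simple groups.

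\section{Preliminary results}

We start with a form of the standard multiplicity one argument.

\begin{lemma}
\label{lemma:one}
Let $N \lhd B$, let $\Lambda$ be a character of $B$ afforded over a field $\E$, and let $\theta \in \irr(N)$ satisfy $[\Lambda_N,\theta]=1$. Let $\Theta$ be the sum of the distinct $B$-conjugates of $\theta$. If $\Theta$ is $\E$-valued, then $\Theta$ extends to an irreducible constituent of $\Lambda$ which is afforded over $\E$.
\end{lemma}

\begin{proof}
The idempotent $\theta(1)\abs{N}^{-1}\sum_{x \in N}\Theta(x^{-1})x$ is central in $\E B$. Its image on a module affording $\Lambda$ is a submodule whose character restricts to $\Theta$. This character is irreducible, because $\Theta$ is multiplicity-free and $B$ is transitive on its constituents.
\end{proof}

The next lemma settles the abelian case of our reduction. The use of a central element of order $p$ is taken from \cite[Lemma 2.1]{Gr1}.

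\begin{lemma}
\label{lemma:abelian}
Let $N$ be an abelian minimal normal subgroup of $G$, and let $P$ be a non-normal Sylow $p$-subgroup of $G$ with $PN \lhd G$. Then $(1_P)^G$ has an irreducible constituent of degree divisible by $p$ which is afforded over $\K_{p,r}$, for some prime $r \neq p$.
\end{lemma}

\begin{proof}
Since $P$ is not normal, $N$ is an $r$-group with $r \neq p$, and $P$ does not centralize $N$. As $\ce{N}{P} = N \cap \ze{PN}$ is normal in $G$, it is trivial. By the Frattini argument, $L = \no{G}{P}$ is a complement to $N$. Hence $(1_L)^G$ restricts to the regular character of $N$.

Choose $\lambda \neq 1_N$ in an irreducible $\F_rP$-submodule $W$ of $\irr(N)$. The group $P$ fixes no non-principal character of $N$, so the $G$-orbit of $\lambda$ has length divisible by $p$. If $p \mid r-1$, a central element of order $p$ of $P/\ce{P}{W}$ has an eigenvalue in $\F_r$, and so it acts on $W$ as a scalar of order $p$. In all cases, then, $\gal(\Q_r/\K_{p,r})$ preserves the orbit of $\lambda$. Apply Lemma~\ref{lemma:one} to $(1_L)^G$, whose constituents are constituents of $(1_P)^G$.
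\end{proof}

\begin{lemma}
\label{lemma:quadratic}
A rational-valued irreducible character with Frobenius--Schur indicator $1$ is afforded over $\Q(\sqrt{r})$ for infinitely many primes $r \equiv 1 \pmod 4$.
\end{lemma}

\begin{proof}
By the Brauer--Speiser Theorem, the associated division algebra is $\Q$ or a quaternion algebra over $\Q$. It is split by $\R$. By Dirichlet's Theorem, there are infinitely many primes $r \equiv 5 \pmod 8$ that are non-residues modulo each of its odd ramified primes. Every ramified prime is then inert in $\Q(\sqrt r)$. So this field splits the algebra at every place, and hence splits it.
\end{proof}

We can now show that our conditions on the field are necessary.

\begin{proposition}
\label{proposition:necessary}
If $\E$ detects $p$ in solvable groups, then $\K_p \subseteq \E$. If $\E$ detects $p$ in all finite groups, then it satisfies Theorem~\ref{result:main}~b).
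\end{proposition}

\begin{proof}
Let $r \neq p$ be a prime, and let $V$ be a finite field of characteristic $r$ whose multiplicative group has a subgroup $P$ of order $p$. The non-linear irreducible characters of the Frobenius group $G = V \rtimes P$ are the $\lambda^G$ with $1_V \neq \lambda \in \irr(V)$. The automorphism of $\Q_r$ given by $a \in \F_r^{\times}$ fixes $\lambda^G$ if and only if $a \in P$. Thus $\Q(\lambda^G) = \K_{p,r}$, and the first assertion follows.

Now let $p$ be odd and $m \in \M_p$. According to the three types in the definition of $\M_p$, let $G$ be $\op{PSL}_2(q)$, $\op{PSL}_2(2^f)$ or ${}^2B_2(2^f)$. The irreducible characters of $G$ of degree divisible by $p$ are, respectively, those of degree $q-1$, those of degree $2^f+1$, and those of degree $2^{2f}+1$ or $(2^f-1)(2^f \mp 2^{(f+1)/2}+1)$; see \cite[Table 2.6]{GM} and \cite{Su}. In each case these are the exceptional characters $\chi_\mu$ attached to the non-principal linear characters $\mu$ of one or two cyclic tori, of order dividing $m$. We have $(\chi_\mu)^\sigma = \chi_{\mu^\sigma}$ for every Galois automorphism $\sigma$. Moreover, $\chi_\mu$ determines $\mu$ up to the action of the normalizer of the torus, which induces a group of order $2$ or $4$.

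Some $\chi_\mu$ must be $\E$-valued. If $r$ is a prime dividing the order of $\mu$, it follows that $\gal(\E\Q_r/\E)$ is a $2$-group. It is also a $p$-group, because $\K_{p,r} \subseteq \E$. Hence $\Q_r \subseteq \E$.
\end{proof}

\section{Simple groups}

Throughout this section $p$ is a prime and $\E$ is a field containing $\K_p$. We call a field \emph{small} if it is contained in $\E \cap \Q_r$ for some prime $r \neq p$. For an odd prime $r \neq p$, the quadratic subfield of $\Q_r$ is small if $p$ is odd or $r \equiv 1 \pmod 4$.

We call a prime $r \neq p$ \emph{admissible} if $\Q_r \subseteq \E$. Every prime $r \not\equiv 0,1 \pmod p$ is admissible. Consequently, \emph{every positive integer $m \not\equiv 0,1 \pmod p$ has an admissible prime divisor}.

Let $S$ be a non-abelian simple group. We call $\theta \in \irr(S)$ \emph{good} if it has an extension to its inertia group in $\aut(S)$ which is afforded over a small field. Our main task is to prove the following.

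\begin{theorem}
\label{theorem:simple}
Suppose that $\E$ satisfies Theorem~\ref{result:main}~b) and that $p$ divides $\abs{S}$. Then $S$ has a good character of degree divisible by $p$.
\end{theorem}

We regard $A_5$, $B_2(2)' \cong A_6$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\op{PSL}_2(4)$, $\op{PSL}_2(9)$, $\op{PSU}_3(3)$ and $\op{PSL}_2(8)$, and we count the Tits group among the sporadic groups.

\begin{lemma}
\label{lemma:sporadic}
Let $S$ be a sporadic group or an alternating group of degree $n \geq 7$. Then $S$ has a non-principal good character. If $p$ divides $\abs{S}$, it can be chosen of degree divisible by $p$.
\end{lemma}

\begin{proof}
For $A_n$, every partition of $n$ which is not self-conjugate gives a good character, since the representations of $S_n$ are rational. Let $p \leq n$ and let $b$ be the remainder of $n$ modulo $p$.

The partitions $(n-2,2)$ and $(n-2,1^2)$ have degrees $n(n-3)/2$ and $n(n-3)/2+1$, so one of them works if $p=2$ or $b=0$. Otherwise $(n-b,1^b)$ has degree $\binom{n-1}{b}$, which is divisible by $p$, and it is self-conjugate only if $n=2p-1$. In that case $p \geq 5$, and we take $(p+1,2,1^{p-4})$, which has no hook length divisible by $p$.

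For the sporadic groups we use the following degrees from \cite{Atlas}.
\begin{center}
\small
\begin{tabular}{ll|ll}
$M_{11}$ & 44, 45 & $O'N$ & 58653, 64790 \\
$M_{12}$ & 45, 66 & $Co_1$ & 276, 299, 8855 \\
$M_{22}$ & 21, 55, 154 & $Co_2$ & 2024, 2277, 4025 \\
$M_{23}$ & 230, 231 & $Co_3$ & 4025, 5544 \\
$M_{24}$ & 252, 1265 & $Fi_{22}$ & 429, 3080 \\
$J_1$ & 76, 77 & $Fi_{23}$ & 30888, 752675 \\
$J_2$ & 36, 175 & $Fi_{24}'$ & 8671, 249458, 35873145 \\
$J_3$ & 324, 1615 & $HN$ & 8910, 365750 \\
$J_4$ & 300364890, 1509863773 & $Ly$ & 45694, 48174, 1534500 \\
$HS$ & 22, 175, 231 & $Th$ & 30875, 2572752 \\
$McL$ & 252, 9625 & $B$ & 96255, 347643114, 3214743741 \\
$He$ & 680, 17493 & $M$ & $\chi_2(1), \ldots, \chi_{10}(1)$ \\
$Ru$ & 406, 20475 & ${}^2F_4(2)'$ & 78, 675 \\
$Suz$ & 780, 1001 & &
\end{tabular}
\end{center}
Each entry is the degree of a rational-valued character with indicator $1$. We claim that this character has a rational-valued extension to its inertia group; only the case $\abs{\op{Out}(S)}=2$ needs an argument. If the degree is odd, take the extension with trivial determinant. The characters of degree $64790$ of $O'N$ are not invariant. Each of the remaining characters occurs once in a permutation character that extends to $\aut(S)$, so Lemma~\ref{lemma:one} applies. These permutation characters have degrees $144$ ($M_{12}$), $231$ ($M_{22}$), $100$ ($J_2$ and $HS$), $6156$ ($J_3$), $275$ ($McL$), $2058$ ($He$), $1782$ ($Suz$), $3510$ ($Fi_{22}$), $306936$ ($Fi_{24}'$), $1140000$ ($HN$) and $1755$ (${}^2F_4(2)'$).

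The extensions have indicator $1$, so all these characters are good by Lemma~\ref{lemma:quadratic}. Every prime divisor of $\abs{S}$ divides a listed degree, except for $3$ and $5$ when $S=J_1$. For these two primes we take a character of degree $120$. Its field of values is the cubic subfield of $\Q_{19}$, which lies in $\K_{p,19}$. Its Schur index is $1$ by \cite[Theorem 10.9]{Is}, as all the Sylow subgroups of $J_1$ are elementary abelian.
\end{proof}

We turn to the groups of Lie type. Let $\mathbf{G}$ be a simple algebraic group of adjoint type in characteristic $\ell$, with a Steinberg map $F$, and let $\tilde S = \mathbf{G}^F$ and $S = [\tilde S,\tilde S]$. Write $q=\ell^f$ for the field parameter. Thus $F^2$ is the standard $q$-th power Frobenius map for the Suzuki and Ree groups, and $F$ defines an $\F_q$-structure in the other cases.

We have $\aut(S) = \tilde S \rtimes D$, where $D$ is the group generated by the standard field and graph automorphisms \cite[Section 2.5]{GLS}. Fix a maximal torus $\mathbf{T}$, a set $\Delta$ of simple roots and root elements $x_\alpha(c)$. The map $F$ and the elements of $D$ are given by endomorphisms that commute with $F$, preserve $\mathbf{T}$ and act on the simple root subgroups by
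\begin{equation}
\label{equation:action}
x_\alpha(c) \mapsto x_{\alpha'}(c^{\ell^{i(\alpha)}}),
\end{equation}
where $\alpha \mapsto \alpha'$ is a permutation of $\Delta$. Let $\phi \in D$ be induced by $c \mapsto c^\ell$. Let $\mathbf{U}$ be generated by the positive root subgroups, and put $U = \mathbf{U}^F \leq S$.

Let $H = \mathbf{H}^F$ be the dual group and let $Z = \ze{H}$. The group $\mathbf{H}$ is simply connected, so the centralizers of its semisimple elements are connected. Hence semisimple elements of $H$ that are conjugate in $\mathbf{H}$ are conjugate in $H$. We write $\sim$ for conjugacy.

The Gelfand--Graev character of $\tilde S$ is $\Gamma = \psi^{\tilde S}$, for any non-degenerate linear character $\psi$ of $U$. We use the following standard facts, for which we refer to \cite[Theorem 10.7]{DL}, \cite[Chapter 8]{Ca} and \cite[Chapters 2 and 3]{GM}. The last two follow from the expression of $\chi_s$ as a rational combination of Deligne--Lusztig characters.
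\begin{itemize}
\item[(R1)] $\Gamma$ is a sum of distinct irreducible characters $\chi_s$, one for each semisimple class of $H$, and $\chi_s(1) = \abs{H:\ce{H}{s}}_{\ell'}\abs{\ce{H}{s}}_\ell$.
\item[(R2)] A Galois automorphism which raises the $\abs{H}$-th roots of unity to the $j$-th power sends $\chi_s$ to $\chi_{s^j}$. There is an isomorphism $z \mapsto \hat z$ from $Z$ to $\irr(\tilde S/S)$ with $\hat z\chi_s = \chi_{zs}$.
\item[(R3)] $D$ acts on the $\chi_s$ through the action of the dual field and graph automorphisms on the classes of $H$. In particular, up to replacing $\phi$ by its inverse, $\phi$ sends each $\chi_s$ to $\chi_{s^\ell}$.
\end{itemize}

\begin{lemma}
\label{lemma:GG}
The character $\Gamma$ extends to a character of $\aut(S)$ which is afforded over $\Q$. Moreover, $\psi$ can be chosen of order $\ell$, in such a way that for each $a \in \F_\ell^\times$ the character $\psi^a$ is conjugate to $\psi$ under an element of $\no{\tilde S}{U}$ whose square lies in $S$. This element lies in $S$ if $a$ is a square.
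\end{lemma}

\begin{proof}
The quotient of $\mathbf{U}$ by the product of its non-simple root subgroups is $\prod_{\alpha \in \Delta}\overline{\F}_\ell$. Let $c_\alpha(u)$ be the coordinates of the image of $u \in U$. For each $F$-orbit $I$ on $\Delta$, the coordinates $c_\alpha(u)$ with $\alpha \in I$ run over a finite field $k_I$, and they are Galois conjugate to each other. Hence
$$ \tau(u) = \sum_I \op{Tr}_{k_I/\F_\ell}(c_{\alpha_I}(u)) $$
does not depend on the representatives $\alpha_I \in I$. It defines a surjective homomorphism $U \to \F_\ell$, which is $D$-invariant by \eqref{equation:action}. The character $\psi(u) = e^{2\pi i\tau(u)/\ell}$ is non-degenerate.

As $\mathbf{G}$ is adjoint, for each $a \in \F_\ell^\times$ there is a unique $t_a \in \mathbf{T}$ with $\alpha(t_a)=a$ for all $\alpha \in \Delta$. By uniqueness, $t_a$ is fixed by $F$ and by $D$. Conjugation by $t_a$ multiplies $\tau$ by $a$. Let $C$ be the group of all the $t_a$. We obtain a surjection $UCD \to \F_\ell \rtimes \F_\ell^\times$ with $D$ in its kernel. The deleted permutation character of this affine group is afforded over $\Q$, and its inflation restricts to $\psi^{UC}$ on $UC$. Inducing it to $\aut(S)$ gives the required extension of $\Gamma$.

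It remains to see that $t_a^2 = t_{a^2}$ lies in $S$. For the Suzuki and Ree groups, $S = \tilde S$. In the other cases $t_{a^2} = \prod_{\beta>0}\beta^\vee(a)$ is the image of an $F$-fixed element of the simply connected cover, and so it lies in $S$.
\end{proof}

For a semisimple element $s \in H$, let $d(s)$ be the order of the group $\{z \in Z \mid zs \sim s\}$. Every prime divisor of $d(s)$ divides both $\abs{Z}$ and $o(s)$. We shall need the following condition on $s$.
\begin{itemize}
\item[$(\ast)$] If $\chi_{s'}$ is $D$-conjugate to $\chi_s$ and $s' \sim zs$ for some $z \in Z$, then $s' \sim s$.
\end{itemize}
This holds if $\chi_s$ is $D$-invariant. It also holds if $o(s)$ is prime to $\abs{Z}$, because $o(s')=o(s)$ then forces $z=1$.

\begin{lemma}
\label{lemma:extension}
Suppose that $s$ satisfies $(\ast)$. Then $(\chi_s)_S$ has an irreducible constituent $\theta$ of degree $\chi_s(1)/d(s)$ with an extension to its inertia group in $\aut(S)$ which is afforded over the following field: $\Q(\chi_s)$ if $d(s)$ is odd, and the compositum of $\Q(\chi_s)$ and the quadratic subfield of $\Q_\ell$ if $d(s)$ is even.
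\end{lemma}

Notice that $\ell$ is odd if $d(s)$ is even.

\begin{proof}
Put $X = \aut(S)$ and $\chi=\chi_s$. By Lemmas~\ref{lemma:one} and~\ref{lemma:GG}, $\chi$ has an extension to $I_X(\chi)$ afforded over $\Q(\chi)$. Since $[\chi_U,\psi]=1$, a unique constituent $\theta$ of $\chi_S$ lies over $\psi$, and it has multiplicity one. So $\chi_S$ is multiplicity-free, and by (R2) it has $[\chi_S,\chi_S] = d(s)$ constituents.

If $x \in X$ fixes $\theta$, then $\chi^x$ and $\chi$ both lie over $\theta$. As $\tilde S/S$ is abelian, $\chi^x = \hat z\chi$ for some $z \in Z$, and $(\ast)$ gives $\chi^x = \chi$. Thus $I_X(\theta) \leq I_X(\chi)$. By Lemma~\ref{lemma:one} again, $\theta$ has an extension to $I_X(\theta)$ afforded over $\Q(\chi,\theta)$.

Let $\sigma$ be a Galois automorphism fixing $\chi$, with $\psi^\sigma = \psi^a$. Then $\theta^\sigma$ is the constituent of $\chi_S$ over $\psi^a$. So $\theta^\sigma = \theta^t$, where $t$ is the element given by Lemma~\ref{lemma:GG}. If $d(s)$ is odd, then $\tilde S/S$ acts on the constituents of $\chi_S$ through a quotient of odd order, and $t$ fixes $\theta$ because $t^2 \in S$. If $\sigma$ fixes the quadratic subfield of $\Q_\ell$, then $a$ is a square and $t \in S$. The lemma follows.
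\end{proof}

Taking $s=1$, we see that the Steinberg character is good.

Suppose now that $p \neq \ell$. We call $s$ \emph{suitable} if $s$ satisfies $(\ast)$, the field in Lemma~\ref{lemma:extension} is small, and $p$ divides $\abs{H:\ce{H}{s}}$ but not $d(s)$. A suitable element gives a good character of degree divisible by $p$.

Assume that $S$ is not a Suzuki or Ree group. Let $\alpha$ be the highest root of $\mathbf{H}$, let $\mathbf{R} \cong \op{SL}_2$ be generated by the root subgroups for $\pm\alpha$, and let $R = \mathbf{R}^F \cong \op{SL}_2(q)$. By a \emph{basic element} we mean a semisimple element of $R$ whose order is $4$ or an odd prime. There is always one of order $3$ or $4$.

\begin{lemma}
\label{lemma:basic}
Let $s$ be a basic element of order dividing $q+\eta$, where $\eta = \pm 1$. Then $s$ is real, it satisfies $(\ast)$, and $q-\eta$ divides $\abs{H:\ce{H}{s}}$. The roots of $\ce{\mathbf{H}}{s}$ are the roots orthogonal to a long root.
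\end{lemma}

\begin{proof}
The element $s$ is real in $R$, and it is conjugate in $\mathbf{R}$ to $\alpha^\vee(\zeta)$ with $\zeta^2 \neq 1$. For every root $\beta \neq \pm\alpha$ we have $\langle\beta,\alpha^\vee\rangle \in \{0,\pm1\}$. So $\ce{\mathbf{H}}{\alpha^\vee(\zeta)}$ is generated by a maximal torus and the root subgroups for the roots orthogonal to $\alpha$, and it normalizes $\mathbf{R}$. Hence $R\ce{H}{s}$ is a subgroup, and $\abs{R:\ce{R}{s}} = q(q-\eta)$ divides $\abs{H:\ce{H}{s}}$.

To prove $(\ast)$, we may assume that $o(s)$ is not prime to $\abs{Z}$. Then there are no exceptional graph automorphisms, and every $D$-conjugate of $\chi_s$ has the form $\chi_{s'}$ with $s'=s^{\ell^i}$. If $o(s)$ is $3$ or $4$, then $s' \sim s$. Otherwise $H$ is $\op{SL}_n(q)$ or $\op{SU}_n(q)$ with $n \geq 5$. Both $s$ and $s'$ then have the eigenvalue $1$ with multiplicity $n-2 > n/2$, so $s' \sim zs$ forces $z=1$.
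\end{proof}

If $p$ is odd and divides $\abs{H:\ce{H}{s}}$, it follows that $s$ is suitable in each of these situations:
\begin{itemize}
\item[(S1)] $o(s)$ is an admissible prime which does not divide $\abs{Z}$;
\item[(S2)] $s$ is basic and $o(s)$ is $4$ or an admissible prime;
\item[(S3)] $s$ is rational, $s$ satisfies $(\ast)$ and $p \nmid \abs{Z}$.
\end{itemize}

Let $e$ be the order of $q$ modulo $p$. If $e \geq 3$, then $p \geq 5$, the prime $3$ is admissible, and $p \nmid \abs{Z}$, since every prime divisor of $\abs{Z}$ divides $q^2-1$. For $e \geq 3$ we have two further sources of admissible primes, neither of which divides $\abs{Z}$.
\begin{itemize}
\item[(P1)] If $e \neq 4$, there is an admissible prime modulo which $q$ has order $4$. Indeed, the odd number $(q^2+1)/\gcd(2,q-1)$ is not $0$ or $1$ modulo $p$.
\item[(P2)] If $e \neq 3,6$, there is an admissible prime modulo which $q$ has order $3$ or $6$. Indeed, one of the numbers $q^2 \pm q+1$ is prime to $3$, and neither is $0$ or $1$ modulo $p$.
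\end{itemize}

\begin{lemma}
\label{lemma:classical}
Suppose that $H$ is of classical type, $p \neq \ell$ divides $\abs{H}$, and $e \geq 3$. Then $H$ has a suitable element.
\end{lemma}

\begin{proof}
We may assume that $H$ is $\op{SL}_N(q)$, $\op{SU}_N(q)$, $\op{Sp}_N(q)$, or a spin group in dimension $N \geq 7$, with $q$ odd if $N$ is odd in the last case. Let $V$ be the natural module and let $\bar H$ be the image of $H$ on $V$. Elements of odd order of $\bar H$ lift uniquely to elements of odd order of $H$, and we identify them with their lifts.

Let $k$ be $e$ in the linear case, the order of $-q$ modulo $p$ in the unitary case, and $\op{lcm}(2,e)$ otherwise. Then $k \geq 3$. By the order formulas, a non-degenerate space of the given kind has no isometry of order $p$ if its dimension is less than $k$, and it has one if its dimension is greater than $k$. (In the linear case, isometries are just invertible linear maps.) A Sylow $p$-subgroup $Q$ of $\bar H$ is a Sylow subgroup of the full isometry group. So $b = \dim\ce{V}{Q}$ satisfies
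$$ b \leq k \qquad \text{and} \qquad b+k \leq N. $$
It follows that $p$ divides $\abs{H:\ce{H}{s}}$ provided that
\begin{equation}
\label{equation:criterion}
\dim [V,s] > b, \quad \text{and the $p$-elements of $\ce{\bar H}{s}$ act trivially on $[V,s]$.}
\end{equation}

We construct $s$ from blocks. Let $r \neq \ell$ be an odd prime and let $\Xi \subseteq \overline{\F}_\ell$ be a set of primitive $r$-th roots of unity closed under inversion and $q$-th powers. There is a non-degenerate space of the given kind and of dimension $\abs{\Xi}$ with an isometry whose set of eigenvalues is $\Xi$. An orthogonal sum of such blocks embeds in $V$ if its dimension is less than $N$, and also if it equals $N$ and $V$ is not of orthogonal type. Extending by the identity, we get an element of odd order of $\bar H$.

If $b \leq 1$ and $V$ is not of orthogonal type, a basic element of order $3$ or $4$ has $\dim[V,s]=2<k$ and satisfies \eqref{equation:criterion}. It is suitable by (S2). So we may assume that $b \geq 2$ or that $V$ is of orthogonal type.

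\textbf{Case 1.} $k \geq 7$.

Choose $t<u$ in $\{3,5,7\} \setminus \{\ell\}$, and let $c \geq 0$ be minimal with $c(t-1)+(u-1) > b$. Let $s$ consist of $c$ blocks containing all the primitive $t$-th roots of unity and one block containing all the primitive $u$-th roots of unity. By the minimality of $c$, we have $c(t-1)<k$ and $\dim[V,s] \leq b+6 < N$. The centralizer of $s$ preserves the two summands of $[V,s]$, of dimensions $c(t-1)$ and $u-1$. Both are less than $k$, so \eqref{equation:criterion} holds.

The generators of $\langle s \rangle$ have the same eigenvalues, and $1$ is among them. So they are conjugate in $\mathbf{H}$, and $s$ is rational. In the linear and unitary cases $D$ sends the class of $s$ to classes of elements $s^{\pm\ell^i}$, and so it fixes $\chi_s$. In the other cases $\abs{Z}$ is a power of $2$. Thus $(\ast)$ holds and (S3) applies.

\textbf{Case 2.} $k \in \{3,5,6\}$.

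Here $e \nmid 8$. Take $r$ as in (P1), let $\xi$ have order $r$, and put $\Xi = \{\xi^{\pm1},\xi^{\pm q}\}$. Let $s$ consist of $c$ such blocks, where $c=1$ if $b \leq 3$ and $c=2$ otherwise. They fit in $V$, because $N \geq 5$, and $N \geq 9$ if $c=2$. The centralizer of $s$ acts on $[V,s]$ as a subgroup of a product of copies of $\op{GL}_c(q^4)$, which is a $p'$-group. So \eqref{equation:criterion} holds and (S1) applies.

\textbf{Case 3.} $k=4$.

Here $e=4$. Take $r$ as in (P2), let $\xi$ have order $r$, and let $s$ consist of one block with $\Xi = \{\xi^{\pm 1},\xi^{\pm q},\xi^{\pm q^2}\}$. It fits in $V$, because $N \geq 6$, and $N \geq 7$ in the orthogonal case. The centralizer of $s$ acts on $[V,s]$ as a group of exponent dividing $q^6-1$, which is prime to $p$. Again \eqref{equation:criterion} holds and (S1) applies.
\end{proof}

Write $\Phi_i$ for the $i$-th cyclotomic polynomial. We need one consequence of the generic Sylow theorems \cite{BM}, for groups other than the Suzuki and Ree groups.
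\begin{itemize}
\item[(T)] Let $L$ be the centralizer in $H$ of a Sylow $\Phi_i$-torus of $\mathbf{H}$. If $s \in H$ is semisimple and $o(s) \nmid \abs{L}$, then $\Phi_i(q)$ divides $\abs{H:\ce{H}{s}}$.
\end{itemize}
Indeed, the Sylow $\Phi_i$-tori are conjugate under $H$, so $\ce{\mathbf{H}}{s}$ contains none of them. Hence $\Phi_i$ divides the quotient of the order polynomials of $\mathbf{H}$ and $\ce{\mathbf{H}}{s}$.

\begin{proof}[Proof of Theorem \ref{theorem:simple}]
By Lemma~\ref{lemma:sporadic}, we may assume that $S$ is of Lie type. If $p=\ell$, we take the Steinberg character. So let $p \neq \ell$. It is enough to find a suitable element.

\textbf{Step 1.} The case $p=2$.

A real element of odd prime order $r \neq \ell$ has even class size. If it satisfies $(\ast)$, it is therefore suitable, the field being contained in $\K_{2,r}$. In ${}^2G_2(q)$ we take an element of odd prime order dividing $q-1$, which is real. In the other groups, if $q>3$, one of $q \pm 1$ has an odd prime divisor and we take a basic element of that order.

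Let $q=3$, so that $Z$ is a $2$-group. Suppose that $H$ has an element $s$ of order $5$. Then $H$ is not ${}^3D_4(3)$, so $F^2$ acts on a maximal torus as the $9$-th power map. Hence $s = F^2(s) \sim s^9 = s^{-1}$, and $s$ is suitable. Otherwise $H$ is $\op{SL}_3(3)$, $\op{SU}_3(3)$, $G_2(3)$ or ${}^3D_4(3)$. Then $Z=1$, and a basic element of order $4$ is rational and has even class size by Lemma~\ref{lemma:basic}. So it is suitable.

From now on $p$ is odd.

\textbf{Step 2.} The Suzuki and Ree groups.

Here $Z=1$. The centralizers and tori that we use are given in \cite{Su}, \cite{Wa} and \cite{Sh}.

In ${}^2B_2(q)$, the centralizer of a non-trivial element of odd order has one of the pairwise coprime orders $q-1$ and $q \pm \sqrt{2q}+1$. The prime $p$ divides one of these numbers, and by (S1) we only need an admissible prime dividing one of the other two. If $p \mid q-1$, take $5$. If $p \mid q^2+1$ and $p \neq 5$, then $q-1 \not\equiv 0,1 \pmod p$. If $p=5$, the product of the other two numbers lies in $\M_5$.

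In ${}^2G_2(q)$, an involution has class size $q^2(q^2-q+1)$, and (S3) applies if $p \mid q^2-q+1$. If $p \mid q+1$, the odd number $(q-1)/2$ has an admissible prime divisor, and an element of that order has centralizer of order $q-1$. If $p \mid q-1$, the odd number $(q+1)/4$ has an admissible prime divisor, and an element of that order has centralizer of order $q+1$. In both cases (S1) applies.

In ${}^2F_4(q)$, an element of order $3$ has centralizer $\op{SU}_3(q)$ and class size $q^9(q-1)(q^2+1)(q^6+1)$. It is suitable unless $p \mid q^3+1$. If $p \mid q^3+1$, then $p \neq 5$ and no maximal torus has order divisible by $5p$. An element of order $5$ then has centralizer of order prime to $p$, and it is suitable.

\textbf{Step 3.} The remaining groups, when $p \mid q-\eta$ with $\eta = \pm1$.

Put $m = (q+\eta)/\gcd(2,q-1)$. By Lemma~\ref{lemma:basic} and (S2), we are done if $m$ is even, or if it is odd and has an admissible prime divisor. Modulo $p$, we have $m \equiv \eta$ for odd $q$ and $m \equiv 2\eta$ for even $q$. So only two cases remain, both with $m$ odd. In the first, $\eta=1$ and $q \equiv 1 \pmod{4p}$. In the second, $\eta=-1$, $p=3$ and $q=2^f$ with $f$ odd. In both cases $m \in \M_p$, and we are done, unless $q=2$.

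Let $q=2$ and $p=3$. Then $\abs{Z}$ divides $3$, and $\abs{H}$ is divisible by $5$ or $7$. Both primes are admissible, since $7 \in \M_3$. The centralizer of a Sylow $\Phi_2$-torus is the maximal torus of type $w_0$, the longest element of the Weyl group. Its order is a product of factors $q+1$, $q^2-1$ and $q^3+1$, and so it is a power of $3$. By (T) and (S1), an element of order $5$ or $7$ is suitable.

\textbf{Step 4.} The remaining groups, when $e \geq 3$.

By Lemma~\ref{lemma:classical}, we may assume that $H$ is $G_2(q)$, ${}^3D_4(q)$, $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ or $E_8(q)$. By Lemma~\ref{lemma:basic}, the centralizer of a basic element $s$ of order $3$ or $4$ is a Levi subgroup with one-dimensional centre and with semisimple part of type $A_1(q)$, $A_1(q^3)$, $C_3(q)$, $A_5(q)$, ${}^2A_5(q)$, $D_6(q)$ or $E_7(q)$, respectively. Comparing order polynomials, we find that $\Phi_e(q)$ divides $\abs{H:\ce{H}{s}}$, so that (S2) applies, except in the following cases. For these we list the centralizer $L$ of a Sylow $\Phi_e$-torus; see \cite{BMM} or \cite[Section 3.5]{GM}.
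\begin{center}
\small
\begin{tabular}{lll|lll}
$H$ & $e$ & $L$ & $H$ & $e$ & $L$ \\ \hline
$E_6$ & 5 & $\Phi_1\Phi_5.A_1(q)$ & $E_7$ & 10 & $\Phi_2\Phi_{10}.{}^2A_2(q)$ \\
${}^2E_6$ & 10 & $\Phi_2\Phi_{10}.A_1(q)$ & $E_8$ & 7 & $\Phi_1\Phi_7.A_1(q)$ \\
$E_7$ & 4 & $\Phi_4^2.A_1(q)^3$ & $E_8$ & 9 & $\Phi_9.A_2(q)$ \\
$E_7$ & 5 & $\Phi_1\Phi_5.A_2(q)$ & $E_8$ & 14 & $\Phi_2\Phi_{14}.A_1(q)$ \\
$E_7$ & 8 & $\Phi_8.A_1(q)A_1(q^2)$ & $E_8$ & 18 & $\Phi_{18}.{}^2A_2(q)$
\end{tabular}
\end{center}
Take $r$ as in (P2) if $e \in \{4,8\}$, and as in (P1) otherwise. Then $r$ divides $\abs{H}$ but not $\abs{L}$. By (T) and (S1), an element of order $r$ is suitable.
\end{proof}

We finish this section with the simple groups of order prime to $p$. For them, no condition involving $\M_p$ is needed.

\begin{proposition}
\label{proposition:coprime}
Let $S \leq A \leq \aut(S)$, where $S$ is a non-abelian simple group of order prime to $p$. Then $A$ has an irreducible character $\gamma$ with $S \nleq \ker\gamma$ and $\gamma(1)_p = \abs{A}_p$, which is afforded over $\K_{p,r}$ for some prime $r \neq p$.
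\end{proposition}

\begin{proof}
We take $\E=\K_p$, so that $\E \cap \Q_r = \K_{p,r}$. If $p \nmid \abs{A}$, take a non-principal good character $\theta$ of $S$, given by Lemma~\ref{lemma:sporadic} or by the Steinberg character. Restrict its extension to $I_A(\theta)$ and induce to $A$.

Suppose that $p$ divides $\abs{A}$. By the Classification, $S$ is of Lie type, $p \nmid \abs{\tilde S} = \abs{H}$, and either $p \geq 5$ or $S$ is a Suzuki group and $p=3$. The Sylow $p$-subgroup of $D$ lies in the central subgroup $\langle\phi\rangle$, and $o(\phi)_p = f_p > 1$.

By Zsigmondy's Theorem, there is a prime $r$ modulo which $\ell$ has order $2f$ if $S = \op{PSL}_n(q)$, and order $f$ otherwise. The exceptions to that theorem do not occur, because $f$ has a prime divisor greater than $3$ or is odd and at least $3$. Then $r \equiv 1 \pmod p$, and $r$ divides $\abs{H}$ but not $\abs{Z}$. For every $i$, the order of $\phi^i$ and the order of $\ell^i$ modulo $r$ have the same $p$-part.

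Let $s \in H$ have order $r$, put $B = \tilde SA = \tilde S(B \cap D)$, and let $\Theta$ be the sum of the distinct $B$-conjugates of $\chi_s$. Let $\phi^i$ be a non-trivial $p$-element of $B \cap D$. Then $s^{\ell^i}$ is not conjugate to $s$, since $p \nmid \abs{\no{H}{\langle s\rangle}}$. By (R3), $\phi^i$ does not fix $\chi_s$. Hence $\Theta(1)$ is divisible by $\abs{B \cap D}_p = \abs{A}_p$.

By (R2) and (R3), $\Theta$ has values in $\Q_r$ and is fixed by the automorphism of $\Q_r$ given by $\ell^i$. This automorphism has order divisible by $p$, so $\Theta$ has values in $\K_{p,r}$. By Lemmas~\ref{lemma:one} and~\ref{lemma:GG}, $\Theta$ extends to a character $\beta$ of $B$ afforded over $\K_{p,r}$.

Finally, since $r \nmid \abs{Z}$, the constituents of $\Theta$ restrict to distinct non-principal irreducible characters of $S$. These are permuted transitively by $A$. So $\gamma = \beta_A$ is irreducible and has the required properties.
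\end{proof}

\section{Proof of the main results}

The two main theorems share one reduction, of the kind used in \cite{DNT} and \cite{Gr1}.

\begin{proof}[Proof of Theorem \ref{result:solvable} and Theorem \ref{result:main}]
In Theorem~\ref{result:main}, it is clear that c) implies a), and a) implies b) by Proposition~\ref{proposition:necessary}. That proposition also gives the necessity of the condition in Theorem~\ref{result:solvable}. It remains to construct the characters.

Let $G$ have a non-normal Sylow $p$-subgroup $P$. For Theorem~\ref{result:solvable}, assume that $G$ is $p$-solvable. For Theorem~\ref{result:main}, assume that $\E$ satisfies b).

\textbf{Step 1.} We may assume that $G$ has a non-abelian minimal normal subgroup $N$ with $\ce{G}{N}=1$ and $PN \lhd G$.

The required properties of a character are preserved by inflation. So we may assume that every proper quotient of $G$ has a normal Sylow $p$-subgroup. Let $N$ be a minimal normal subgroup, so that $PN \lhd G$. If $N$ is abelian, we are done by Lemma~\ref{lemma:abelian}. Otherwise $G$ embeds in $G/N \times G/\ce{G}{N}$. As $P$ is not normal, this forces $\ce{G}{N}=1$.

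\textbf{Step 2.} Induction from an almost simple section.

Write $N = S_1 \times \cdots \times S_n$ with the $S_i$ simple, and put $S=S_1$, $T=\no{G}{S}$ and $A = T/\ce{G}{S}$. Let $\gamma \in \irr(A)$ with $S \nleq \ker\gamma$, and view $\gamma$ as a character of $T$. It lies over a character $\theta \times 1 \times \cdots \times 1$ of $N$ with $\theta \neq 1_S$, whose inertia group in $G$ is contained in $T$. By the Clifford correspondence, $\gamma^G$ is irreducible. It has degree $n\gamma(1)$, and it is afforded over every field over which $\gamma$ is.

\textbf{Step 3.} The case $p \nmid \abs{S}$.

Take $\gamma$ as in Proposition~\ref{proposition:coprime}. If $p$ divides $\abs{A}$, then it divides $\gamma(1)$. Otherwise the kernel of the action of $G$ on $\{S_1,\ldots,S_n\}$ embeds in $A^n$, and so it is a $p'$-group. Then $PN$ acts as a non-trivial normal $p$-subgroup of a transitive group, and $p \mid n$. In both cases $p$ divides $\gamma^G(1)$.

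Replacing $P$ by a conjugate, we may assume that $P \cap T$ is a Sylow $p$-subgroup of $T$. As $\gamma$ has $p$-defect zero in $A$, its restriction to $P \cap T$ contains the principal character. By Mackey's formula, $\gamma^G$ is a constituent of $(1_P)^G$. This completes the proof of Theorem~\ref{result:solvable}.

\textbf{Step 4.} The case $p \mid \abs{S}$.

By Theorem~\ref{theorem:simple}, $S$ has a good character $\theta$ of degree divisible by $p$. Restrict its extension to $I_A(\theta)$ and induce to $A$. We obtain $\gamma \in \irr(A)$ of degree divisible by $p$, lying over $\theta$ and afforded over a small field. Then $\gamma^G$ satisfies Theorem~\ref{result:main}~c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{result:prime}]
Apply Theorem~\ref{result:main} to $\K_2$ if $p=2$, and to the field generated by all the $\Q_r$ with $r \neq p$ prime if $p$ is odd.
\end{proof}

\begin{proof}[Proof of Corollary \ref{result:abelian}]
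If a) holds, then $\E$ detects $p$ in all finite groups. Moreover, consider the central product of an extraspecial group of order $p^3$ and a cyclic group of order $p^n$. Its non-linear irreducible characters are faithful, so each of their fields of values contains $\Q_{p^n}$. Thus b) holds.

Conversely, assume b), and let all the $\E$-valued irreducible characters of $G$ have $p'$-degree. By Theorem~\ref{result:main}, $G$ has a normal Sylow $p$-subgroup $P$. Let $\theta \in \irr(P)$. By \cite[Corollary 8.16]{Is}, $\theta$ has a unique extension $\hat\theta$ to $I_G(\theta)$ whose determinant has $p$-power order. By uniqueness, $\Q(\hat\theta)=\Q(\theta) \subseteq \E$. So $\hat\theta^G$ is irreducible and $\E$-valued, and $\theta(1)=1$. Hence $P$ is abelian.
\end{proof}

\begin{remark}
Let $p$ be odd. The condition on $\M_p$ was used only for the Suzuki groups when $p=5$, and for the groups of Lie type with $q \equiv 1 \pmod{4p}$, or with $p=3$ and $q$ an odd power of $2$. If $G$ has no such composition factor, our proof shows that $\Q_r$ can be replaced by $\K_{p,r}$ in Theorem~\ref{result:prime}.
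\end{remark}

\begin{remark}
Let $p$ be odd and let $r \equiv 1 \pmod p$ be a prime. Then $\Q_r$ lies in every field that detects $p$ in all finite groups if and only if some power of $r$ belongs to $\M_p$. One direction is immediate from Theorem~\ref{result:main}. For the other, if no power of $r$ belongs to $\M_p$, then the field generated by $\K_{p,r}$ and all the $\Q_t$, for primes $t \neq p,r$, satisfies b) and does not contain $\Q_r$.

Thus, for $p \geq 5$, the field generated by all the $\Q_r$ with $r \neq p$ prime is the smallest field that detects $p$ in all finite groups if and only if, for every prime $r \equiv 1 \pmod p$, some number $2r^a-1$ with $a \geq 1$ is a prime power. We do not know whether this arithmetic statement holds. None of our theorems depends on it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} M. Brou\'e and G. Malle, Th\'eor\`emes de Sylow g\'en\'eriques pour les groupes r\'eductifs sur les corps finis, \emph{Math. Ann.} 292 (1992), 241--262.

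\bibitem{BMM} M. Brou\'e, G. Malle and J. Michel, Generic blocks of finite reductive groups, \emph{Ast\'erisque} 212 (1993), 7--92.

\bibitem{Br} O. Brunat, On semisimple classes and semisimple characters in finite reductive groups, arXiv:1003.3283.

\bibitem{Ca} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem{DL} P. Deligne and G. Lusztig, Representations of reductive groups over finite fields, \emph{Ann. of Math.} 103 (1976), 103--161.

\bibitem{DNT} S. Dolfi, G. Navarro and P. H. Tiep, Primes dividing the degrees of the real characters, \emph{Math. Z.} 259 (2008), 755--774.

\bibitem{DTZ} S. Dolfi, P. H. Tiep and Y. Zeng, Degrees of $p$-rational characters and normality of Sylow $p$-subgroups, arXiv:2607.01706.

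\bibitem{GM} M. Geck and G. Malle, \emph{The Character Theory of Finite Groups of Lie Type: A Guided Tour}, Cambridge University Press, 2020.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.

\bibitem{Gr1} N. Grittini, On the degrees of irreducible characters fixed by some field automorphism, $p$-solvable groups, arXiv:2011.03804.

\bibitem{Gr2} N. Grittini, On the degrees of irreducible characters fixed by some field automorphism in finite groups, arXiv:2309.05796.

\bibitem{Is} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{MMRS} G. Malle, A. Moret\'o, N. Rizo and A. A. Schaeffer Fry, A Brauer--Galois height zero conjecture, arXiv:2402.08361.

\bibitem{MT} S. Marinelli and P. H. Tiep, Zeros of real irreducible characters of finite groups, \emph{Algebra Number Theory} 7 (2013), 567--593.

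\bibitem{MRS} A. Moret\'o, N. Rizo and G. A. L. Souza, Height zero characters and Galois automorphisms, arXiv:2511.18535.

\bibitem{Ru} L. Ruhstorfer, The Navarro refinement of the McKay conjecture for finite groups of Lie type in defining characteristic, arXiv:1703.09006.

\bibitem{Sh} K. Shinoda, The conjugacy classes of the finite Ree groups of type $(F_4)$, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 22 (1975), 1--15.

\bibitem{Su} M. Suzuki, On a class of doubly transitive groups, \emph{Ann. of Math.} 75 (1962), 105--145.

\bibitem{Wa} H. N. Ward, On Ree's series of simple groups, \emph{Trans. Amer. Math. Soc.} 121 (1966), 62--89.

\end{thebibliography}

\end{document}
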